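\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\sL}{\mathsf L}
\newcommand{\sR}{\mathsf R}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title{A random walk on random walks\\ with a growing number of walkers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider $K+1$ walkers on $\Z$ which all move at each step, consecutive walkers staying at distance one. For fixed $K$, Boissard, Cohen, Espinasse and Norris proved that a walker converges to a Brownian motion of variance $2/(K+2)$. We let $K$ depend arbitrarily on the time $n$, with $K=\infty$ allowed. In equilibrium the Brownian limit holds exactly when $n\gg K^2$. For $n\ll K^2$ the walker converges to a fractional Brownian motion of index $1/4$, and we compute the crossover. The whole chain converges to a stochastic heat equation, both in equilibrium and from deterministic configurations. From an arbitrary configuration it follows an explicit nonlinear diffusion equation.
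\end{abstract}

\noindent\textit{AMS classification}: 60F17, 60K35, 05C81, 60H15.

\section{Presentation of the walk and of the results}

Let $I=\{a,\dots,b\}$ be an interval of integers containing $0$, with $K=b-a\ge1$. A \emph{configuration} is a map $z:I\to\Z$ whose increments $y_i=z(i)-z(i-1)$ belong to $\{-1,1\}$. The vector $y$ is its \emph{shape}. A \emph{step} is a pair $(z,z')$ of configurations with $|z'(i)-z(i)|=1$ for every $i$. The Markov chain $(Z_n)$ chooses uniformly one of the $d(y)$ steps issued from its current state. Its shape $Y_n$ is reversible for the law $\pi$ proportional to $d$. We say that the chain is \emph{in equilibrium} if $Y_0$ has law $\pi$ and $Z_0(0)=0$.

Unless otherwise stated $I=\{0,\dots,K\}$, so that $Z_n(0)$ is the first walker. The chain with $b=\infty$ is the limit of the finite ones (see Section~\ref{s:def}). We extend $Z$ to real arguments by linear interpolation, keeping it constant in space beyond the ends of $I$. Convergence in law refers to the locally uniform topology.

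The main theorem of \cite{BCEN} says that, for fixed $K$, the process $n^{-1/2}Z_{nt}(0)$ converges to a Brownian motion of variance $\sigma_K^2=2/(K+2)$. Its authors ask what happens to a marked walker when $K$ is infinite, and whether there is a two-parameter scaling limit when $K$ grows with $n$. We answer both questions. For $0<\kappa<\infty$ put
\[
v_\kappa(t)=\frac2\kappa\int_0^t\sum_{j\in\Z}\exp\Big(-\frac{3\pi^2j^2u}{2\kappa^2}\Big)du,
\qquad
v_\infty(t)=\lim_{\kappa\to\infty}v_\kappa(t)=\sqrt{\frac{32\,t}{3\pi}}.
\]

\begin{theorem}\label{t:walker}
Let $K=K_n\in\{1,2,\dots,\infty\}$, and let the chain be in equilibrium.
\begin{enumerate}
\item[(i)] If $K/\sqrt n\to0$, then $Z_{nt}(0)/(\sigma_K\sqrt n)$ converges in law to a standard Brownian motion.
\item[(ii)] If $K/\sqrt n\to\kappa\in(0,\infty]$, then $n^{-1/4}Z_{nt}(0)$ converges in law to the centred Gaussian process with stationary increments and variance $v_\kappa(t)$. For $\kappa=\infty$ this is a fractional Brownian motion of Hurst index $1/4$.
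\end{enumerate}
Moreover $\E[Z_n(0)^2]/v_{K+2}(n)\to1$ as $n\to\infty$, uniformly in $1\le K\le\infty$.
\end{theorem}

The term $j=0$ of $v_{K+2}(n)$ is $\sigma_K^2n$. The other terms come from the vibrations of the chain, which we now describe. Let $I=I_N$ depend on an integer $N\to\infty$, and suppose that $a_N/N$ and $b_N/N$ have distinct limits in $[-\infty,\infty]$. Let $J\subset\R$ be the closed interval between these limits, and put
\[
H^N(t,x)=N^{-1/2}Z_{N^2t}(Nx).
\]
The limit will solve $\partial_tH=\frac32\partial_x^2H+\sqrt2\,\dot W$ on $J$ with Neumann boundary conditions. This means that
\begin{equation}\label{e:she}
H(t,x)=\int_Jp_t(x,x')H(0,x')\,dx'+\sqrt2\int_0^t\!\!\int_Jp_{t-u}(x,x')\,W(du,dx'),
\end{equation}
where $p$ is the Neumann heat kernel of $\frac32\partial_x^2$ on $J$, and $W$ is a space-time white noise independent of $H(0,\cdot)$. We keep $H$ constant in space beyond the ends of $J$.

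\begin{theorem}\label{t:field}
The field $H^N$ converges in law to the solution of \eqref{e:she} in both of the following cases.
\begin{enumerate}
\item[(i)] The chain is in equilibrium. Then $H(0,\cdot)$ is a Brownian motion of variance $2/3$ on $J$ which vanishes at $0$.
\item[(ii)] The starting configurations are deterministic, $H^N(0,\cdot)\to\varphi$ locally uniformly, and $|Z_0(i)|\le A\sqrt{N+|i|}$ for some constant $A$. Then $H(0,\cdot)=\varphi$.
\end{enumerate}
\end{theorem}

When $J$ is bounded, the hypothesis in (ii) reduces to convergence at time $0$, so it cannot be weakened. A typical example is the zigzag $Z_0(i)=i\bmod 2$, for which $\varphi=0$.

A general configuration has heights of order $K$ rather than $\sqrt K$, and its evolution is nonlinear. For $|s|<1$ let
\[
\Phi(s)=\frac{s\,\big(1+\sqrt{4-3s^2}\big)}{2(1-s^2)}.
\]

\begin{theorem}\label{t:hydro}
Let $K\to\infty$, and take any deterministic starting configurations such that $K^{-1}Z_0(K\,\cdot)\to h_0$ uniformly on $[0,1]$. Then $K^{-1}Z_{K^2t}(Kx)\to h(t,x)$ in probability, locally uniformly, where
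\begin{equation}\label{e:pde}
\partial_th=\partial_x\Phi(\partial_xh),\qquad \partial_xh(t,0)=\partial_xh(t,1)=0,\qquad h(0,\cdot)=h_0 .
\end{equation}
\end{theorem}

Up to vertical translations, every sequence of configurations has a subsequence of this kind. Solutions of \eqref{e:pde} with rough data are defined in Section~\ref{s:hydro}. These theorems give the exact range of validity of the theorem of \cite{BCEN}.

\begin{corollary}\label{c:range}
Let $K=K_n$ be finite. In equilibrium, $(Z_{nt}(0)-Z_0(0))/(\sigma_K\sqrt n)$ converges to a standard Brownian motion if and only if $n/K^2\to\infty$. It does so for every choice of starting configurations if and only if $n/K^3\to\infty$.
\end{corollary}

Espinasse, Guillotin-Plantard and Nadeau \cite{EGN} computed the diffusivity when the distance between the extreme walkers is fixed. They also reproved the formula for $\sigma_K^2$, using a coding of steps by Motzkin paths and the fact that an area is a martingale. Lammers \cite{Lam} studied the diffusivity on discrete hypertori. In both works time tends to infinity before the size does. Bressaud and Cohen \cite{BC} expressed the transition probabilities by continued fractions, including for $K=\infty$. Motivated by the joint limit in $n$ and $K$, Mont\'egut \cite{Mon} obtained such a limit for the simple random walk on the hypercube. We know of no earlier joint limit for the constrained chain itself. The exponent $1/4$ is familiar from the symmetric exclusion process \cite{Arr,PS}.

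Our starting point is a local version of the area martingale of \cite{EGN}: the drift of the chain is the discrete gradient of an explicit current. This comes from a commutation relation of the type used by Sutherland \cite{Sut} for vertex models. We then replace the current by a function of the local slope, as is done for gradient particle systems \cite{BR,KL}. The usual proofs rely on a Dirichlet form which is a sum of local moves, whereas here all the walkers move at once. We use instead a decomposition of local functions into forward and backward martingale increments, in the spirit of \cite{LZ}. Monotonicity then removes the equilibrium assumption. Theorem~\ref{t:hydro} adapts the $L^2$ method of Funaki and Spohn \cite{FS}.

\section{The steps of the constrained walk}

Throughout, $|\psi|$ is the Euclidean norm of a vector, and constants do not depend on $I$ or $N$. In this section and the next, $I$ is finite and expectations are taken in equilibrium, unless otherwise stated.

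\subsection{Coding of a step}

For a step $(z,z')$ with shapes $y,y'$, put $\eps_i=z'(i)-z(i)$ and $\xi_i=(y_i+y_i')/2$. Since $y'_i-y_i=\eps_i-\eps_{i-1}$, we have
\begin{equation}\label{e:code}
\eps_i=-\eps_{i-1}\iff\xi_i=0,\qquad y_i=\xi_i-\tfrac12(\eps_i-\eps_{i-1}).
\end{equation}
So steps, up to vertical translation, are in bijection with the pairs $(\eps_a,\xi)\in\{-1,1\}\times\{-1,0,1\}^K$ (see \cite{EGN,BC}). In equilibrium this pair is uniform. We write $\xi^n$ for the code of $(Z_n,Z_{n+1})$, and record three consequences.

First, the restriction of an equilibrium step to a subinterval is an equilibrium step. Also, $z(j)-z(i)$ differs by at most $1$ from a sum of $|j-i|$ independent centred bounded variables of variance $2/3$.

Second, for $j\ge i$, the conditional mean of $\eps_j$ given the step on $[a,i]$ is $3^{i-j}\eps_i$. Hence functions of the step on two intervals at distance $m$ have correlation at most $3^{-m}$. If each $F_i$ is a centred function of the step on $[i-k,i+k]$, this gives
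\begin{equation}\label{e:static}
\Big\|\sum_i\psi_iF_i\Big\|_2\le C\sqrt{k+1}\;|\psi|\,\max_i\|F_i\|_2 .
\end{equation}
Moreover $\eps$ is the convolution of a summable kernel with the bounded martingale differences $\eps_a$ and $\eps_i-\eps_{i-1}/3$. By Burkholder's inequality,
\begin{equation}\label{e:lp}
\Big\|\sum_i\psi_i\eps_i\Big\|_p\le C_p|\psi|\qquad(p\ge2).
\end{equation}

Third, changing the sign of $\eps_a$ exchanges $y$ and $y'$. So if $V$ is a function of some consecutive $y_i$, then $V^*=\frac12(V(y)+V(y'))$ is a function of the corresponding $\xi_i$ alone, and
\begin{equation}\label{e:sym}
\sum_{n<m}V(Y_n)=\sum_{n<m}V^*(\xi^n)+\tfrac12\big(V(Y_0)-V(Y_m)\big).
\end{equation}

\subsection{Monotonicity}

\begin{lemma}\label{l:mono}
Let $I'\subset I$ be an interval. Let $\partial$ be a set of endpoints of $I'$ which contains those that are not ends of $I$. Take two chains with arbitrary starting configurations such that $\tilde Z_0-Z_0$ is even, and nonnegative on $I'$. They can be coupled so that $Z_n\le\tilde Z_n$ on $I'$ for as long as this inequality holds on $\partial$.
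\end{lemma}

\begin{proof}
Suppose $z\le\tilde z$ on $I'$. Sample first the new values on $\partial$, and suppose that they are ordered. Given these values, the new configurations on $I'$ are uniform on the sets $\mathcal N$ and $\tilde{\mathcal N}$ of admissible paths. If $u\in\mathcal N$ and $\tilde u\in\tilde{\mathcal N}$, then $u\wedge\tilde u\in\mathcal N$ and $u\vee\tilde u\in\tilde{\mathcal N}$.

Subsets of a finite distributive lattice satisfy $|\mathcal A||\mathcal B|\le|\mathcal A\wedge\mathcal B||\mathcal A\vee\mathcal B|$ \cite{AD}. For an increasing set $\mathcal U$ this gives $|\mathcal N\cap\mathcal U||\tilde{\mathcal N}|\le|\mathcal N||\tilde{\mathcal N}\cap\mathcal U|$. The two uniform laws are therefore stochastically ordered, and they can be coupled monotonically.
\end{proof}

We will combine this with the following \emph{sandwich principle}. Suppose that $U_N\le X_N\le V_N$ on each compact set with probability tending to $1$, and that $U_N$ and $V_N$ converge in law to the same continuous process. Then so does $X_N$. Indeed, any joint limit $(U,V)$ is ordered and has equal marginals, so $U=V$.

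\subsection{Forward and backward martingales}

\begin{lemma}\label{l:mom}
For $p\ge2$, $n\ge0$ and $i,j\in I$,
\[
\|Z_n(i)-Z_n(j)\|_p\le C_p|i-j|^{1/2},\qquad
\|Z_n(i)-Z_0(i)\|_p\le C_p\big(n^{1/4}+\sqrt{n/K}\big).
\]
\end{lemma}

\begin{proof}
The first bound follows from the coding. For the second, take $n\ge1$ and $w=\min(K,\lceil\sqrt n\rceil)$. Let $\Delta_m$ be the average of $Z_{m+1}-Z_m$ over $w$ consecutive walkers including $i$, and let $\mu(Y_m)=\E[\Delta_m|Y_m]$. Then
\[
2\sum_{m<n}\Delta_m=\sum_{m<n}\big(\Delta_m-\mu(Y_m)\big)+\sum_{m<n}\big(\Delta_m+\mu(Y_{m+1})\big)+\mu(Y_0)-\mu(Y_n).
\]
The first sum on the right is a martingale. By reversibility, the second is a martingale in reversed time. By \eqref{e:lp} and Burkholder's inequality, $\|\sum_{m<n}\Delta_m\|_p\le C_p\sqrt{n/w}$. Passing from the average to the walker $i$ costs $C_p\sqrt w$.
\end{proof}

A \emph{block} $B$ consists of $\ell$ consecutive indices $c+1,\dots,c+\ell$. For a function $F$ of $(\xi_i)_{i\in B}$, let $\bar F$ be its conditional mean given $S_B=\sum_{i\in B}\xi_i$.

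\begin{lemma}\label{l:block}
Let $B_1,\dots,B_r$ be blocks of length $\ell$, and let $F_{n,j}$ be a function of $(\xi_i)_{i\in B_j}$ with $|F_{n,j}|\le1$. Then for all $m\ge1$ and $x>0$,
\[
\PP\Big(\max_{m'\le m}\Big|\sum_{n<m'}\sum_{j\le r}(F_{n,j}-\bar F_{n,j})(\xi^n)\Big|>x\Big)\le4\exp\Big(-\frac{x^2}{C_\ell\,m\,r^2}\Big).
\]
\end{lemma}

\begin{proof}
Consider the steps on $[c,c+\ell]$ with prescribed values of $z$ and $z'$ at both ends. Up to translation, this amounts to prescribing $\eps_c$ and $S_B$, because the number of zeros of $\xi$ in $B$ has the parity of $\ell-S_B$. So $F-\bar F$ has mean zero on each such class.

A class is connected by moves which change a single height. Indeed, its elements are height functions on a ladder, and their pointwise minimum belongs to the class. Take any other element, and a highest vertex among those where it exceeds the minimum. This vertex is a strict local maximum, so it can be lowered by $2$.

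Hence a function on the class which depends only on $z$, and also only on $z'$, is constant. Taking orthogonal complements for the uniform measure, we can write
\[
F-\bar F=u+u',
\]
where $u$ has mean zero given $z$ and the class, and $u'$ has mean zero given $z'$ and the class. Choosing $u,u'$ linearly in $F$, we have $|u|,|u'|\le C_\ell$.

Given the past up to time $n$ and the values of $Z_{n+1}$ outside $(c,c+\ell)$, the remaining values of $Z_{n+1}$ are uniform. So the terms $u$ add up to a martingale in $n$. By reversibility, the terms $u'$ add up to a martingale in reversed time. Both have increments at most $C_\ell r$, and Azuma's maximal inequality concludes the proof.
\end{proof}

\section{The current}

\subsection{Definitions}\label{s:def}

Given the shape $y$, the sequence $\eps$ is uniform among those with $(\eps_{i-1},\eps_i)\ne(-y_i,y_i)$ for all $i$. With rows and columns indexed by $+,-$, put
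\[
T_+=\begin{pmatrix}1&1\\0&1\end{pmatrix},\quad
T_-=\begin{pmatrix}1&0\\1&1\end{pmatrix},\quad
X=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\quad
D=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
\]
Let $\Pi_{ij}=T_{y_{i+1}}\cdots T_{y_j}$, $\sL_i=\one^\top\Pi_{ai}$ and $\sR_i=\Pi_{ib}\one$, where $\one=(1,1)^\top$. Then $d(y)=\sL_i\sR_i$ for every $i$. We define the \emph{current} by
\[
g_i(y)=\frac{\sL_iX\sR_i}{\sL_i\sR_i}=\tan(\alpha_i-\beta_i)\quad(i\in I),\qquad g_{a-1}=g_{b+1}=0,
\]
where $\alpha_i,\beta_i\in(0,\pi/2)$ are the polar angles of $\sL_i$ and $\sR_i$.

With the convention $z(a-1)=z(a)$ and $z(b+1)=z(b)$, put
\[
\hat z(i)=\tfrac12\big(z(i-1)+z(i)\big),\qquad e_i=\hat z'(i)-\hat z(i)\qquad(a\le i\le b+1),
\]
and $\hat y_i=\hat z(i+1)-\hat z(i)$. For $a<i\le b$ we have $e_i=\frac12(\eps_{i-1}+\eps_i)$ and $e_i^2=\xi_i^2$. For $a<i<b$ we have $\hat y_i=\frac12(y_i+y_{i+1})$.

\begin{proposition}\label{p:grad}
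For every shape $y$ and $a\le i\le b+1$, we have $\E[e_i\,|\,y]=g_i-g_{i-1}$.
\end{proposition}

\begin{proof}
Direct multiplication gives $T_\pm X-XT_\pm=D$. For $a<i\le b$, therefore,
\[
g_i-g_{i-1}=\frac{\sL_{i-1}D\sR_i}{d(y)}=\PP(\eps_{i-1}=\eps_i=1\,|\,y)-\PP(\eps_{i-1}=\eps_i=-1\,|\,y)=\E[e_i\,|\,y].
\]
At the ends, $\one^\top X=\one^\top D$ and $X\one=-D\one$ give $g_a=\E[\eps_a|y]$ and $g_b=-\E[\eps_b|y]$.
\end{proof}

The current is not bounded, but it is controlled by the shape. If $y_i=1$ then $\alpha_i\ge\pi/4$, and if $y_{i+1}=1$ then $\beta_i\le\pi/4$. By symmetry, for $a<i<b$,
\begin{equation}\label{e:sign}
g_i\ge-1\ \text{ if }\hat y_i\ge0,\qquad g_i\le1\ \text{ if }\hat y_i\le0.
\end{equation}
The proof above also gives
\begin{equation}\label{e:lip}
|g_i-g_{i-1}|\le1\qquad(a<i\le b).
\end{equation}
Both \eqref{e:sign} and \eqref{e:lip} remain true when the two vectors $\one$ are replaced by arbitrary positive vectors. Call $j$ a \emph{corner} if $y_j\ne y_{j+1}$, and let $\rho_i$ be the distance from $i$ to the nearest corner or end of $I$. Since $|g_a|,|g_b|\le1$, we get $|g_i|\le1+\rho_i$.

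The matrix $\Pi_{ij}$ has determinant $1$. It maps the positive quadrant to a cone whose opening has sine $1/(|c_1||c_2|)$, where $c_1,c_2$ are its columns. The entries of $\Pi_{ij}$ sum to at least $j-i+2$, so the direction of $\sR_i$ converges as $b\to\infty$, uniformly in $y$. Given $y$, the law of $(\eps_a,\dots,\eps_i)$ is a continuous function of this direction and of $y_{a+1},\dots,y_i$.

By induction on time, the joint law of finitely many $Z_n(i)$ thus converges as $b\to\infty$. This defines the chain with $b=\infty$. By a diagonal argument, it suffices to prove Theorems~\ref{t:walker} and~\ref{t:field} for arbitrary sequences of finite intervals.

\subsection{Locality}

Let $g_i^{(k)}$ be the current at $i$ for the chain restricted to $I\cap[i-k,i+k]$. It is odd in $y$, hence centred, and $g_i^{(0)}=0$.

\begin{lemma}\label{l:local}
There is $\theta<1$ such that, for all $k\ge0$,
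\[
\Big\|\sum_i\psi_i\big(g_i-g_i^{(k)}\big)\Big\|_2\le C\theta^k|\psi|,\qquad
\E\,\big|\Cov(\eps_i,\eps_j\,|\,y)\big|\le C\theta^{|i-j|}.
\]
\end{lemma}

\begin{proof}
The entry $\Pi_{ij}(+,+)$ is at least $2^\nu$, where $\nu$ is the number of patterns $+-$ in $y_{i+1},\dots,y_j$. Disjoint pairs of consecutive $\xi$'s equal $(1,-1)$ independently, each with probability $1/9$. Hence $\E[1/\Pi_{ij}(+,+)]\le(17/18)^{\lfloor(j-i)/2\rfloor}$, and $\rho_i$ has uniformly exponential tails.

The diagonal entries of $\Pi_{ij}$ are at least $1$, so the opening of its cone is at most $2/\Pi_{ij}(+,+)$. The same holds for the action on row vectors. Thus the angles defining $g_i$ and $g_i^{(k)}$ differ by an amount which is exponentially small in $k$, in $L^4$. Both currents are at most $1+\rho_i$ in absolute value. Since $\tan'=1+\tan^2$, it follows that $\|g_i-g_i^{(k)}\|_2$ decays exponentially. Apply \eqref{e:static} to $g_i^{(m+1)}-g_i^{(m)}$ and sum over $m\ge k$ to get the first bound.

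For $i<j$, using $\det\Pi_{ij}=1$,
\[
\Cov(\eps_i,\eps_j\,|\,y)=\frac{4\,\sL_i(+)\sL_i(-)\sR_j(+)\sR_j(-)}{(\sL_i\Pi_{ij}\sR_j)^2}\le\frac1{\Pi_{ij}(+,+)}.
\]
For the inequality, keep only the diagonal terms of the denominator and use $(u+v)^2\ge4uv$.
\end{proof}

In the rest of this section $I=I_N$ is as in Theorem~\ref{t:field}, $\phi\in C_c^\infty(\R)$ and $\phi_i=\phi(i/N)$.

\begin{lemma}\label{l:qv}
$N^{-1}\Var\big(\sum_i\phi_ie_i\,\big|\,y\big)\to2\int_J\phi^2$ in $L^1$.
\end{lemma}

\begin{proof}
Since $\E[\eps_i\eps_j]=3^{-|i-j|}$, we have $\E(\sum\phi_ie_i)^2=2N\int_J\phi^2+o(N)$. The conditional mean of $\sum\phi_ie_i$ is $-\sum(\phi_{i+1}-\phi_i)g_i$, whose second moment is $O(1/N)$ by Lemma~\ref{l:local}. So the expectations converge, and it remains to prove concentration.

Expand the conditional variance. The terms with $|i-j|>k$ have total $L^1$ norm $O(\theta^kN)$. The other terms add up to
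\[
\E\Big[\sum_{|i-j|\le k}\phi_i\phi_je_ie_j\,\Big|\,y\Big]-\sum_{|i-j|\le k}\phi_i\phi_j(g_i-g_{i-1})(g_j-g_{j-1}).
\]
The first of these has variance $O_k(N)$ by \eqref{e:static}. In the second, replacing $g$ by $g^{(m)}$ costs $O_k(\theta^mN)$ in $L^1$ and leaves a sum of variance $O_{k,m}(N)$. Let $N$, then $m$, then $k$ tend to infinity.
\end{proof}

\subsection{Linearisation of the current}

\begin{proposition}\label{p:bg}
Suppose that $\phi$ is constant near each finite endpoint of $J$, and let $\psi_i=N(\phi_{i+1}-\phi_i)$. For each $t$,
\[
N^{-5/2}\sum_{n<tN^2}\sum_{i\in I}\psi_i\big(g_i-\tfrac32\hat y_i\big)(Y_n)\to0\quad\text{in }L^2.
\]
\end{proposition}

\begin{proof}
By stationarity, a change of size $\eta\sqrt N$ in $L^2$ in the sum over $i$ changes the whole expression by $O(\eta)$. We make four replacements.
\begin{enumerate}
\item Replace $g_i$ by $g_i^{(k)}$. By Lemma~\ref{l:local} this costs $O(\theta^k)$.
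\item Replace $g_i^{(k)}-\frac32\hat y_i$ by $U_i=(g_i^{(k)}-\frac32\hat y_i)^*$. By \eqref{e:sym} this costs $O_k(N^{-3/2})$. The $U_i$ are translates of one odd function $U$ of $\xi_{-k+1},\dots,\xi_k$.
\item Cover the support of $\psi$ in $I$ by $O(N/\ell)$ disjoint blocks of length $\ell$. On each block $B$, replace $\psi$ by one of its values $\psi_B$, and keep only the sum $F_B$ of those $U_i$ whose variables all lie in $B$. By \eqref{e:static} this costs $O_k(\ell/N+\ell^{-1/2})$.
\item Replace $F_B$ by $\bar F_B$. By Lemma~\ref{l:block} this costs $O_{k,\ell}(N^{-1/2})$.
\end{enumerate}
At a fixed time the $\bar F_B$ are independent and centred. So what remains has $L^2$ norm $O(\ell^{-1/2}\|\bar F_B\|_2)$.

Conditioning $F_B$ on the numbers of $-1$, $0$ and $1$ in $B$, rather than on $S_B$, gives a larger norm. The result is $\ell-2k+1$ times the $U$-statistic with kernel $U$. By Hoeffding's variance formula \cite{Hoe}, $\ell$ times the variance of this statistic tends to $\Var f(\xi_1)$, where $f(x)=\sum_j\E[U\,|\,\xi_j=x]$. Since $U$ is odd, $f(x)=\frac32c_kx$, where
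\[
c_k=\E\Big[U\sum_j\xi_j\Big]=\E\Big[g_0^{(k)}\sum_j\xi_j\Big]-1,
\]
and $j$ runs over $-k<j\le k$. We used here that $\hat y_0^*=\frac12(\xi_0+\xi_1)$. Letting $N$ and then $\ell$ tend to infinity leaves $O(\theta^k+|c_k|)$, so it suffices to show that $c_k\to0$.

Work with the chain on $[-k,k]$. By Proposition~\ref{p:grad}, $g_0^{(k)}=\E[G\,|\,y]$, where
\[
G=\sum_{i\le0}e_i=\tfrac32\eps_{-k}+\eps_{-k+1}+\dots+\eps_{-1}+\tfrac12\eps_0 .
\]
By \eqref{e:code}, $\sum y_j=\sum\xi_j+\frac12(\eps_{-k}-\eps_k)$. Also $\E[G\sum\xi_j]=0$, because $G$ is odd in $\eps_{-k}$ for fixed $\xi$. Hence
\[
\E\Big[g_0^{(k)}\sum y_j\Big]=\E\Big[G\sum y_j\Big]=\tfrac12\E\big[G(\eps_{-k}-\eps_k)\big]=1-3^{-k}.
\]
Finally $\E[g_0^{(k)}\eps_{\pm k}]\to0$, as one sees by replacing $g_0^{(k)}$ with $g_0^{(\lfloor k/2\rfloor)}$ and using the decay of correlations. Thus $c_k\to0$.
\end{proof}

\section{Proofs of the theorems}

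\subsection{Proof of Theorem \ref{t:field} in equilibrium}

Lemma~\ref{l:mom} and Kolmogorov's criterion show that $(H^N)$ is tight. They also give, for each $t_0$ and all $i\in I$,
\begin{equation}\label{e:max}
\E\max_{n\le t_0N^2}|Z_n(i)-Z_0(i)|^2\le C_{t_0}N .
\end{equation}
Let $H$ be a limit point. By Donsker's theorem, $H(0,\cdot)$ is a Brownian motion of variance $2/3$. Also $\E H(t,x)^2\le C_{t_0}(1+|x|)$ for $t\le t_0$.

Take $\phi$ as in Proposition~\ref{p:bg} and $m=\lfloor tN^2\rfloor$. By Proposition~\ref{p:grad},
\[
M^N_t=N^{-3/2}\sum_i\phi_i\big(\hat Z_m(i)-\hat Z_0(i)\big)+N^{-5/2}\sum_{n<m}\sum_i\psi_i\,g_i(Y_n)
\]
is a martingale. It is bounded in $L^4$ by \eqref{e:lp} and Burkholder's inequality. Its predictable quadratic variation tends to $2t\int_J\phi^2$ in $L^1$, by Lemma~\ref{l:qv} and stationarity. By Proposition~\ref{p:bg} and a summation by parts, $M^N_t$ converges along the subsequence, jointly with $H^N$, to
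\[
M_t(\phi)=\int_J\phi\,\big(H(t,\cdot)-H(0,\cdot)\big)-\frac32\int_0^t\!\!\int_J\phi''H(u,\cdot)\,du .
\]
So $M_t(\phi)$ and $M_t(\phi)^2-2t\int_J\phi^2$ are continuous martingales in the filtration of $H$. By L\'evy's theorem and linearity in $\phi$, we have $M_t(\phi)=\sqrt2\int_0^t\int_J\phi\,dW$ for a white noise $W$ independent of $H(0,\cdot)$.

The moment bound on $H$ extends this identity to smooth rapidly decaying functions $\phi$ whose derivative vanishes at the finite endpoints of $J$. This is the weak form of the equation. Testing it against the heat kernel gives \eqref{e:she}, as in \cite[Chapter 3]{Wal}. \qed

\subsection{Proof of Theorem \ref{t:field} from a deterministic start}

Fix $t_0$ and assume $A\ge1$. A \emph{barrier} is an equilibrium chain $\tilde Z$, translated so that $\tilde Z_0-Z_0$ is even, and conditioned on an event involving only $\tilde Z_0$.

\medskip\noindent\emph{A bound far from the origin.} For $L=2^jN$ with $j\ge0$, let $E_L$ be the event that $Z_n(i)\le3A\sqrt L$ for all $n\le t_0N^2$ and $i\in\{-L,L\}\cap I$. We claim that, for large $N$,
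\begin{equation}\label{e:far}
\PP(E_L^c)\le CN/L .
\end{equation}
Let $f$ equal $2A$ on $[-1,1]$ and rise linearly to $5A$ at $\pm2$. Take a barrier with $\tilde Z_0(0)=2A\sqrt L+O(1)$, conditioned on
\[
|\tilde Z_0(i)-\sqrt Lf(i/L)|\le\tfrac14A\sqrt L\qquad\text{for all }i\in I'=I\cap[-2L,2L].
\]
By Donsker's theorem, this event has probability at least some $c(A)>0$. On $I'$ we have $\tilde Z_0\ge\frac74A\sqrt L\ge A\sqrt{3L}\ge Z_0$.

By \eqref{e:max}, with probability at least $1-CN/L$, none of the walkers $\pm L,\pm2L$ of the barrier moves by more than $\frac12A\sqrt L$ before time $t_0N^2$. In that case the barrier stays above $\frac{17}4A\sqrt L>3A\sqrt{2L}$ at $\pm2L$, and below $3A\sqrt L$ at $\pm L$. Lemma~\ref{l:mono}, with $\partial=\{-2L,2L\}\cap I$, gives $\PP(E_{2L}\setminus E_L)\le CN/L$. The event $E_L$ is certain once $L>K$. Summing over dyadic scales proves \eqref{e:far}.

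\medskip\noindent\emph{Barriers close to $\varphi$.} Let $R$ be a large power of $2$, such that the finite endpoints of $J$ lie in $(-R/2,R/2)$, and let $0<\delta<1$. Choose a continuous function $f$ on $[-R,R]$ with
\[
\varphi+2\delta\le f\le5A\sqrt R,
\]
equal to the lower bound for $|x|\le R/2$ and to the upper bound for $|x|\ge3R/4$. Take a barrier with $\tilde Z_0(0)=\sqrt Nf(0)+O(1)$. Condition its rescaled initial profile to lie within $\delta$ of $f$ on $[a_N/N,b_N/N]\cap[-R,R]$.

For all but countably many $\delta$, the limiting event has positive probability and its boundary is negligible. By the equilibrium case, the rescaled barrier converges to a solution $H^+$ of \eqref{e:she}. Its initial condition is within $\delta$ of $f$ on $J\cap[-R,R]$, and continues as a Brownian motion beyond $\pm R$.

Now let $R\to\infty$ and $\delta\to0$. By the Gaussian decay of the heat kernel, $H^+$ converges in law to the solution started from $\varphi$. For the same reason, if $x=\pm R$ belongs to $J$, then $\min_{t\le t_0}H^+(t,x)>4A\sqrt R$ with probability tending to $1$.

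For large $N$, the barrier starts above $Z_0$ on $I\cap[-RN,RN]$. By \eqref{e:far} and Lemma~\ref{l:mono}, it stays above $Z$ there until time $t_0N^2$, except on an event whose probability tends to $0$ as $N\to\infty$ and then $R\to\infty$.

Lower barriers are obtained by symmetry, and we couple the two barriers independently given $Z$. Let $R\to\infty$ and $\delta\to0$ slowly enough with $N$, and apply the sandwich principle. \qed

\subsection{Proof of Theorem \ref{t:walker}}

(i) By passing to subsequences and using \cite{BCEN} when $K$ is constant, we may assume that $K\to\infty$. Lemma~\ref{l:mom} gives tightness. By Proposition~\ref{p:grad}, the average
\[
\mathcal M_m=\frac1{K+2}\sum_i\hat Z_m(i)
\]
is a martingale. By Lemma~\ref{l:mom}, $\|Z_m(0)-\mathcal M_m\|_2\le C\sqrt K=o(\sigma_K\sqrt n)$. Apply Lemma~\ref{l:qv} with $N=K$ and $\phi=1$ near $[0,1]$. It shows that the conditional variance of an increment of $\mathcal M$, divided by $\sigma_K^2$, tends to $1$ in $L^1$. Fourth moments are bounded as before. So every limit point is a continuous martingale with quadratic variation $t$, that is, a Brownian motion.

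(ii) Apply Theorem~\ref{t:field} with $N=\lfloor\sqrt n\rfloor$. The limit $H(t,0)$ is centred Gaussian, and it inherits stationary increments from the chain.

Suppose $\kappa<\infty$. The coefficients of $H$ along $\sqrt{2/\kappa}\cos(\pi jx/\kappa)$, $j\ge1$, are independent Ornstein--Uhlenbeck processes with rates $\mu_j=3\pi^2j^2/(2\kappa^2)$. They start with their stationary variances $1/\mu_j$. The constant mode has independent Brownian increments. Hence
\[
\Var H(t,0)=\frac{2t}\kappa+\frac4\kappa\sum_{j\ge1}\frac{1-e^{-\mu_jt}}{\mu_j}=v_\kappa(t).
\]
Suppose $\kappa=\infty$. The noise contributes $2\int_0^tp_{2u}(0,0)\,du=4\sqrt{t/(3\pi)}$ to the variance. The initial condition contributes
\[
\frac23\int_0^\infty\Big(\int_x^\infty p_t(0,x')\,dx'\Big)^2dx=4(\sqrt2-1)\sqrt{t/(3\pi)}.
\]
The sum of the two is $v_\infty(t)$.

For the last assertion, every sequence $(n,K)$ with $n\to\infty$ has a subsequence covered by (i) or (ii). Second moments converge along it, by Lemma~\ref{l:mom} with $p=4$. It remains to note that $v_{K+2}(n)=\sqrt n\,v_{(K+2)/\sqrt n}(1)$, that $v_\kappa(1)$ is continuous on $(0,\infty]$, and that $v_\kappa(1)\sim2/\kappa$ as $\kappa\to0$. \qed

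\subsection{Proof of Theorem \ref{t:hydro}}\label{s:hydro}

Let $\PP_s$ be the law of a step on $\Z$ for which $\eps_0$ is uniform and, independently, the $\xi_i$ are i.i.d.\ with weights proportional to $e^{\lambda\xi}$ and mean $s$. Thus
\[
s=\frac{2\sinh\lambda}\Lambda,\qquad\Lambda=1+2\cosh\lambda,\qquad\Phi(s)=\sinh\lambda,
\]
where the last identity follows by solving a quadratic equation for $e^\lambda$. We allow $s=\pm1$, that is, $\lambda=\pm\infty$. On $(-1,1)$ the function $\Phi$ is smooth, $\Phi'>0$, and $s\Phi(s)\ge\frac32s^2$.

Call $w_0$ \emph{regular} if $w_0'\in C_c^\infty(0,1)$ and $q_0=\sup|w_0'|<1$. For such data, \eqref{e:pde} has a solution $w$ which is smooth up to the boundary and satisfies $|\partial_xw|\le q_0$. This is the classical theory \cite[Chapter V, \S6]{LSU}, with the maximum principle, applied to the Dirichlet problem $\partial_tu=\partial_x^2\Phi(u)$ for $u=\partial_xw$.

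Since $\Phi$ increases, the $L^2$ distance between two such solutions does not increase. Regular data are dense among $1$-Lipschitz functions. We define the solution $h$ for any $1$-Lipschitz $h_0$ by continuity; this is the usual semigroup solution.

The next lemma deals with the unboundedness of the current.

\begin{lemma}\label{l:lower}
Let $q_0<1$ and $\eta>0$. There are $k$ and functions $G_q(y_{-k+1},\dots,y_k)$, Lipschitz in $q\in[-q_0,q_0]$, such that:
\begin{enumerate}
\item[(a)] $(\hat y_i-q)g_i\ge G_q(y_{i-k+1},\dots,y_{i+k})$ whenever $[i-k,i+k]\subset I$;
\item[(b)] $\E_s\big[G_q-(\hat y_0-q)\Phi(q)-\frac12\xi_1^2\big]\ge-\eta$ for all $|s|\le1$ and $|q|\le q_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $G_q^k$ be the infimum of $(\hat y_0-q)g_0$ over all choices of positive vectors $\sL_{-k}$ and $\sR_k$. It satisfies (a) and increases with $k$. By \eqref{e:sign}, it is at least $-2$ and is Lipschitz in $q$.

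The expectation in (b) is continuous on a compact set of pairs $(s,q)$, and it increases with $k$. By compactness, it suffices to show that its limit is nonnegative at every point.

If $s=1$, then $y\equiv1$, so $\tan\alpha_0\ge k$ and $\tan\beta_0\le1/k$. Hence $G_q^k\to\infty$. The case $s=-1$ is symmetric.

Now let $|s|<1$, and put
\[
\Gamma=e^\lambda T_++e^{-\lambda}T_-,\qquad \sL=(e^{-\lambda/2},e^{\lambda/2}),\qquad \sR=(e^{\lambda/2},e^{-\lambda/2})^\top .
\]
Then $\sL\Gamma=\Lambda\sL$, $\Gamma\sR=\Lambda\sR$ and $\sL\sR=2$. By \eqref{e:code}, the $\PP_s$-probability of $(y_{-k+1},\dots,y_k)$ is $\frac12\Lambda^{-2k}e^{\lambda\sum y_j}\,\sL\Pi_{-k,k}\sR$.

Let $\gamma_k$ be the current at $0$ computed with $\sL_{-k}=\sL$ and $\sR_k=\sR$. With $\Gamma'=d\Gamma/d\lambda$, we have $\Gamma'X+X\Gamma'=4\sinh\lambda\,X+2\cosh\lambda\,\mathrm{Id}$. Therefore
\begin{align*}
\E_s\gamma_k&=\tfrac12\sL X\sR=\Phi(s),\\
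\E_s[\hat y_0\gamma_k]&=\frac{\sL(\Gamma'X+X\Gamma')\sR}{4\Lambda}=s\Phi(s)+\frac{\cosh\lambda}\Lambda=s\Phi(s)+\tfrac12\E_s\xi_1^2 .
\end{align*}
Almost surely the shape has a corner, and the cones on both sides shrink to rays. So $\gamma_k$ has a finite limit $\gamma$, and $G_q^k\uparrow(\hat y_0-q)\gamma$. By \eqref{e:sign} and \eqref{e:lip}, $|\gamma_k|\le e^{|\lambda|}+\rho_0$, which is integrable. The expectation in (b) thus tends to $(s-q)(\Phi(s)-\Phi(q))\ge0$.
\end{proof}

We now prove the theorem. Let $w$ be a solution with regular data, and fix $t_0$ and $\delta>0$. Put
\[
w_{n,i}=Kw\Big(\frac n{K^2},\frac iK\wedge1\Big),\qquad q_{n,i}=w_{n,i+1}-w_{n,i},\qquad Q_n=\sum_{i=0}^{K+1}\big(\hat Z_n(i)-w_{n,i}\big)^2.
\]
Let $\tau$ be the first time at which $Q_n>\delta K^3$, or $\lceil t_0K^2\rceil$ if this is smaller. Before $\tau$ we have $|\hat Z_n(i)-w_{n,i}|\le CK$, since both functions are Lipschitz in $i$.

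With the convention $q_{n,-1}=q_{n,K+1}=0$, equation \eqref{e:pde} gives
\[
w_{n+1,i}-w_{n,i}=\Phi(q_{n,i})-\Phi(q_{n,i-1})+O(K^{-2}),
\]
except at the three indices $0$, $K$, $K+1$, where the error is $O(K^{-1})$. Expand $Q_{n+1}-Q_n$, use Proposition~\ref{p:grad} and sum by parts. By optional stopping,
\begin{equation}\label{e:energy}
\E Q_\tau=Q_0-2\,\E\sum_{n<\tau}\sum_{i=1}^{K-1}W_{n,i}+O(K^2),
\end{equation}
where
\[
W_{n,i}=(\hat y_i-q_{n,i})\big(g_i-\Phi(q_{n,i})\big)-\tfrac12\xi_{i+1}^2
\]
is evaluated at the step $(Z_n,Z_{n+1})$. By \eqref{e:sign}, $W_{n,i}\ge-C$.

Fix $\eta>0$, and take $k$ from Lemma~\ref{l:lower}. Bound $W_{n,i}$ from below by (a), and symmetrise by \eqref{e:sym}. Since $q_{n+1,i}-q_{n,i}=O(K^{-2})$, the total error is $O_k(K^2)$. Next cut the chain into blocks of length $\ell$. Replace $q_{n,i}$ by a constant on each block, and discard the terms whose variables do not lie in a single block. Uniformly in $m\le\lceil t_0K^2\rceil$, we obtain
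\[
\sum_{n<m}\sum_iW_{n,i}\ge\sum_{n<m}\sum_BF_{n,B}(\xi^n)-C_kK^3(\ell^{-1}+\ell/K).
\]
Here $F_{n,B}$ is a sum of at most $\ell$ translates of a bounded local function of $\xi$. By (b), the $\PP_s$-mean of this function is at least $-\eta$ for every $s$.

For large $\ell$ we have $\bar F_{n,B}\ge-2\eta\ell$, whatever the value $s\ell$ of $S_B$. This is the equivalence of ensembles. Indeed, by Stirling's formula, the frequencies of $-1,0,1$ given $S_B$ concentrate, uniformly in $s$, at the law of maximal entropy with mean $s$. That law is the law of $\xi_1$ under $\PP_s$. Given the frequencies, the $\xi_i$ are sampled without replacement.

By Lemma~\ref{l:block}, replacing every $F_{n,B}$ by $\bar F_{n,B}$ changes the partial sums by at most $\eta K^3$, outside an event of equilibrium probability $4e^{-cK^2}$, where $c>0$ does not depend on $K$. Every shape has $\pi(y)\ge3^{-K}$. So from our starting configuration the exceptional probability is at most $4\cdot3^Ke^{-cK^2}$, which tends to $0$. On the exceptional event the change is still $O_k(K^3)$.

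Let $K\to\infty$, then $\ell\to\infty$, then $\eta\to0$ in \eqref{e:energy}. We obtain $\E Q_\tau\le Q_0+o(K^3)$. Hence
\[
\limsup_{K\to\infty}\PP\Big(\max_{n\le t_0K^2}Q_n>\delta K^3\Big)\le\delta^{-1}\|h_0-w_0\|_{L^2}^2 .
\]
We have $\|h(t,\cdot)-w(t,\cdot)\|_{L^2}\le\|h_0-w_0\|_{L^2}$, and the right-hand side can be made arbitrarily small. This proves convergence in $L^2[0,1]$, uniformly for $t\le t_0$. All the profiles are $1$-Lipschitz, so the convergence is also uniform in $x$. \qed

\subsection{Proof of Corollary \ref{c:range}}

The statement in equilibrium follows from Theorem~\ref{t:walker}. Indeed, if $K/\sqrt n\to\kappa>0$ along a subsequence, then the limiting variance is $\kappa v_\kappa(t)/2>t$ when $\kappa<\infty$, and the sequence is not tight when $\kappa=\infty$.

Suppose that $n/K^3\to\infty$. By Lemma~\ref{l:mono}, a chain with $Z_0(0)=0$ stays between two equilibrium chains translated by $\pm2K$. Since $K=o(\sigma_K\sqrt n)$, the sandwich principle gives the Brownian limit.

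Conversely, suppose that convergence holds for every choice of starting configurations. Then it is uniform in that choice, so it holds in equilibrium, and $n/K^2\to\infty$. Suppose that $n=O(K^3)$ along a subsequence, and start from $z(i)=i$. The flow \eqref{e:pde} preserves $\int h$. By $s\Phi(s)\ge\frac32s^2$ and Poincar\'e's inequality, $h(t,\cdot)$ tends to $\int h_0=1/2$. By Theorem~\ref{t:hydro}, with probability tending to $1$, the first walker therefore moves by at least $K/4$ within a time $O(K^2)=o(n)$. As $\sigma_K\sqrt n=O(K)$, this contradicts convergence to a continuous process. \qed

\section{Some further questions}

\begin{itemize}
\item We have not determined the fluctuations around a non-constant solution $h$ of \eqref{e:pde}. For smooth data we expect them to be of order $\sqrt K$, and to solve
\[
\partial_tH=\partial_x\big(\Phi'(\partial_xh)\,\partial_xH\big)+\sqrt2\,\big(1+\Phi(\partial_xh)^2\big)^{1/4}\,\dot W .
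\]
A proof along the lines above would need a version of Lemma~\ref{l:block} for blocks of growing length.
\item When $J$ is unbounded, the growth condition in Theorem~\ref{t:field}(ii) is probably not optimal.
\item The linear equation suggests that the spectral gap of the shape chain is asymptotic to $3\pi^2/(2K^2)$. Is there a cutoff at time $K^2\log K/(3\pi^2)$?
\end{itemize}

\end{document}
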